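\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PR}{\mathcal{P}_R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Mean-field limits for stochastic particle systems\\ up to and beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the mean-field equation for misanthrope-type processes on the complete graph whose jump rates have arbitrary polynomial growth and satisfy a one-sided drift condition. The law of large numbers and propagation of chaos hold on the whole interval of existence of the solution, and under a further moment condition the empirical measure converges at the optimal rate $L^{-1/2}$ in the system size $L$. For the explosive condensation rates $k^\lambda(d+l^\lambda)$ we also identify the limit after blow-up. For $d=0$ this settles the open range $\lambda>3/2$ of the product kernel. For $d>0$ and supercritical density the limit reaches the critical stationary distribution in finite time, and for light-tailed initial data it does not lose mass instantaneously.
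\end{abstract}

\section{Introduction}

In a misanthrope-type process \cite{CT} a particle moves from a site with $k$ particles to a site with $l$ particles at a rate proportional to $c(k,l)$. On a large complete graph the distribution of occupation numbers is expected to follow the rate equations of exchange-driven growth \cite{BK}. Grosskinsky and Jatuviriyapornchai \cite{GJ} proved this for rates bounded by a bilinear function and initial conditions with uniformly bounded second moments. A bilinear bound is also assumed in later work on variational convergence \cite{HLS}, tagged particles \cite{KG}, continuous masses \cite{LS} and dense graphs \cite{KM}. To our knowledge the only general result for faster growth is due to Koutsimpela \cite{K}, who treats symmetric rates with
\begin{equation}\label{kout}
c(k,l)\le C(k^al^b+k^bl^a),\qquad 0\le a,b\le2,\quad a+b\le3 .
\end{equation}
This includes the product kernel $(kl)^\lambda$ for $\lambda\le3/2$, and the range $\lambda>3/2$ is stated there as an open problem. The proofs in \cite{GJ,K} use tightness and bounds on expected moments of the particle system, and give no rate of convergence. Rates are known for particular models, see e.g.\ \cite{Gr,CM}. The limit equation itself has been studied in \cite{E,S,ES,SG}. For the product kernel its solutions blow up in finite time if $3/2<\lambda\le2$, and gelation is instantaneous if $\lambda>2$.

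In this paper we prove a law of large numbers which needs neither symmetry, nor a restriction on the degree of polynomial growth, nor global existence of the limit. It contains the laws of large numbers for empirical measures of \cite{GJ,K}, holds up to the blow-up time, and comes with an error bound of optimal order. The proof couples every site to a non-linear birth death chain, in the spirit of Sznitman \cite{Sz}. Since two sites change in each jump, these chains are dependent, as in the work of Cortez and Fontbona \cite{CF} on Kac-type systems. We show that this dependence at most doubles variances, so that moment estimates are only needed for the limit chain. The form of our growth and moment conditions follows Norris's theory of the coagulation equation before gelation \cite{N}.

The main examples with superlinear rates are the explosive condensation processes \cite{WE,CCG}, with $c(k,l)=k^\lambda(d+l^\lambda)$. For these we go past the blow-up time. We use the time change known for $d=0$ from \cite{BK,ES}. For $d>0$ it leads to an equation with a constraint on the mass, which we show to be a contraction in a distance built from tail sums. Such distances were used for uniqueness proofs in \cite{LM,S}. It was suggested heuristically in \cite[Section 5.2]{GJ} that for $d>0$, $\lambda>2$ and supercritical density the limit loses mass instantaneously. We find instead that for initial data with enough moments the mass is conserved for a positive time, and that the excess mass has been lost completely by a finite time, which we bound explicitly.

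Section \ref{sec:main} contains the notation and results, and Section \ref{sec:proof} the proof of the general theorem. In Section \ref{sec:prop} we give conditions for global existence, and an example of non-uniqueness when the moment condition is dropped. Explosive condensation processes are treated in Section \ref{sec:ex}, and we close with a discussion in Section \ref{sec:disc}.

\section{Notation and main results}\label{sec:main}

Let $\Lambda=\{1,\dots,L\}$ with $L\ge2$, and let $c:\N_0^2\to[0,\infty)$ satisfy $c(0,l)=0$. The process $(\eta(t):t\ge0)$ on $\N_0^\Lambda$ has generator
\begin{equation}\label{gen}
\mathcal LH(\eta)=\frac1{L-1}\sum_{x\ne y}c(\eta_x,\eta_y)\big(H(\eta^{x\to y})-H(\eta)\big),
\end{equation}
where $\eta^{x\to y}$ arises from $\eta$ by moving a particle from $x$ to $y$. The number of particles $N$ is conserved, and $F^L(t)=\frac1L\sum_x\delta_{\eta_x(t)}$ is the empirical measure.

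Fix $\lambda\ge1$ and put $w_k=w(k)=(1+k)^\lambda$. For sequences indexed by $\N_0$ we write
\[
\la g,h\ra=\sum_kg_kh_k,\quad m_p(g)=\sum_kk^pg_k,\quad \|g\|_1=\sum_k|g_k|,\quad\|g\|_w=\sum_kw_k|g_k| .
\]
Let $\PR$ be the set of probability distributions $g$ with $\la g,w\ra\le R$. For such $g$ let $\A_g$ be the generator of the birth death chain with birth and death rates
\[
\beta_k(g)=\sum_lc(l,k)g_l,\qquad \mu_k(g)=\sum_lc(k,l)g_l .
\]
The \textbf{mean-field equation} is $\frac d{dt}f=\A_f^\dagger f$, that is
\begin{equation}\label{mf}
\frac{df_k}{dt}=\beta_{k-1}(f)f_{k-1}+\mu_{k+1}(f)f_{k+1}-\big(\beta_k(f)+\mu_k(f)\big)f_k,\qquad k\ge0,
\end{equation}
with $f_{-1}=0$. A solution is required to have continuous coordinates, to satisfy \eqref{mf} in integrated form, and to map each compact time interval into some $\PR$.

We make two assumptions on the rates. The first is the growth bound
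\begin{equation}\label{A1}
c(k,l)\le C_1w_kw_l .
\end{equation}
The second is a one-sided bound on the drift: for all $a,R>0$ there is $C$ such that
\begin{equation}\label{A2}
\Big(1+\frac a{1+k}\Big)\beta_k(g)-\mu_k(g)\le C(1+k)\qquad\text{for all }k\ge0,\ g\in\PR .
\end{equation}
Given \eqref{A1}, each of the following conditions implies \eqref{A2}:
\begin{itemize}
\item[(a)] $c(l,k)\le C(1+k)w_l$;
\item[(b)] $\lambda\le2$ and $c(l,k)-c(k,l)\le C(1+k)w_l$;
\item[(c)] $c(l,k)-c(k,l)\le C(1+k)w_l-\varepsilon w_k$ for some $\varepsilon>0$.
\end{itemize}
To see this, sum against $g_l$. In (b) and (c) use also $\beta_k(g)/(1+k)\le C_1R(1+k)^{\lambda-1}$, which is $O(1+k)$ for $\lambda\le2$ and $o(w_k)$ for every $\lambda$. Case (a) includes all rates with a bilinear bound (take $\lambda=1$) and all zero-range processes of polynomial growth. Case (b) includes all symmetric rates bounded by $Ck^2l^2$. The rates $k^\lambda(d+l^\lambda)$ have $c(l,k)-c(k,l)=d(l^\lambda-k^\lambda)$. They satisfy (b) if $\lambda\le2$ and $d\geq 0$, and (c) for every $\lambda$ if $d>0$.

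For the initial conditions we assume that there is a probability distribution $f(0)$ with
\begin{equation}\label{init}
m_{2\lambda}(f(0))<\infty\qquad\text{and}\qquad \epsilon_L:=\E\big[\|F^L(0)-f(0)\|_w\wedge1\big]\to0 .
\end{equation}
The moment of order $2\lambda$ is required only of the limit, and not of the particle system.

\begin{thm}\label{thm1}
Assume \eqref{A1}, \eqref{A2} and \eqref{init}.
\begin{itemize}
\item[(i)] There are $T_*\in(0,\infty]$ and a solution $f$ of \eqref{mf} on $[0,T_*)$ such that every solution starting from $f(0)$ is a restriction of $f$. If $T_*<\infty$, then $m_\lambda(f(t))\to\infty$ as $t\uparrow T_*$.
\item[(ii)] For every $T<T_*$, $\ \sup_{t\le T}\|F^L(t)-f(t)\|_w\to0$ in probability as $L\to\infty$.
\item[(iii)] If $m_p(f(0))<\infty$ for some $p>3\lambda$, then for every $T<T_*$ there is $C$ such that for all $L$
\[
\E\Big[\sup_{t\le T}\|F^L(t)-f(t)\|_1\Big]\le C\big(\epsilon_L+L^{-1/2}\big).
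\]
\end{itemize}
\end{thm}

The hypotheses of \cite[Theorem 1]{GJ} imply ours with $\lambda=1$, and those of \cite[Theorem 1]{K} imply ours with $\lambda=\max(a,b,1)$. In both cases $T_*=\infty$ by Proposition \ref{prop:global} below. For i.i.d.\ initial occupation numbers with law $f(0)$ as in (iii) we have $\epsilon_L=O(L^{-1/2})$. Unless $f(0)$ is a point mass, the central limit theorem at $t=0$ shows that the order in (iii) is then optimal.

Let $X$ be the chain with generator $\A_{f(t)}$ and initial law $f(0)$. We regard $X$ and $\eta_x$ as elements of the path space $D_{[0,T]}(\N_0)$.

\begin{cor}\label{cor1}
In the setting of Theorem \ref{thm1} let the law of $\eta(0)$ be permutation invariant, and let $T<T_*$ and $m\ge1$. Then
\[
\Big|\E\prod_{i=1}^m\Phi_i(\eta_i)-\prod_{i=1}^m\E\,\Phi_i(X)\Big|\to0
\]
uniformly over measurable $\Phi_i:D_{[0,T]}(\N_0)\to[-1,1]$. Under the condition in (iii) the left side is at most $Cm(\epsilon_L+L^{-1/2})+m^2/L$.
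\end{cor}

Our results beyond $T_*$ concern the explosive condensation rates
\begin{equation}\label{ecp}
c(k,l)=u_kv_l,\qquad u_k=k^\lambda,\quad v_l=d+l^\lambda,\qquad\lambda>1,\ d\ge0 .
\end{equation}
Here we mostly assume only that, in probability,
\begin{equation}\label{weak}
F^L_k(0)\to f_k(0)\quad\text{for all }k,\qquad N/L\to\rho\in(0,\infty).
\end{equation}
Then $f(0)$ is a probability distribution with $m_1(f(0))\le\rho$, and equality holds under \eqref{init}. For $d>0$ the critical stationary distribution $\bar f$ is the probability distribution with $v_k\bar f_k=u_{k+1}\bar f_{k+1}$. It decays like $k^{-\lambda}$, so the critical density $\rho_c=m_1(\bar f)$ is finite exactly when $\lambda>2$.

For $\phi\in[0,1]$ let $\B_\phi$ be the generator with birth rates $\phi v_k$ and death rates $u_k$. Then
\begin{equation}\label{AB}
\A_g=\big(d+\la g,u\ra\big)\B_\phi\qquad\text{with}\qquad\phi=\frac{\la g,u\ra}{d+\la g,u\ra},
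\end{equation}
so that for $d>0$ blow-up corresponds to $\phi=1$. This suggests the \textbf{constrained equation}
\begin{equation}\label{con}
\frac{dg}{ds}=\B_{\phi(s)}^\dagger g,\qquad m_1(g(s))\le\rho,\qquad \big(1-\phi(s)\big)\big(\rho-m_1(g(s))\big)=0\ \text{ for a.e. }s .
\end{equation}
The unknowns are probability distributions $g(s)$ with locally absolutely continuous coordinates, and a measurable function $\phi:[0,\infty)\to[0,1]$, defined up to null sets. In the next two theorems convergence is in $\|\cdot\|_1$ and in probability.

\begin{thm}\label{thm2}
Assume \eqref{ecp} with $d>0$, and \eqref{weak}. Then \eqref{con} has a unique solution with $g(0)=f(0)$. Put $\theta(s)=\frac1d\int_0^s(1-\phi(r))\,dr$ and $T_c=\theta(\infty)$.
\begin{itemize}
\item[(i)] If $t<T_c$ and $\theta(s)=t$ has exactly one solution $s$, then $F^L(t)\to g(s)$. This covers all but countably many $t<T_c$. If $t>T_c$, then $F^L(t)\to\bar f$.
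\item[(ii)] If $\rho<\rho_c$, then $T_c=\infty$. If $\rho>\rho_c$, then
\[
T_c\le\frac{\zeta\rho}{d(\rho-\rho_c)},\qquad\text{where }\zeta=\sum_{j\ge1}j^{1-\lambda}.
\]
\item[(iii)] If \eqref{init} holds, then $0<T_*\le T_c$ and $g(s)=f(\theta(s))$ whenever $\theta(s)<T_*$. If moreover $\lambda\le2$, then $T_*=\infty$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
Assume \eqref{ecp} with $d=0$, and \eqref{weak}.
\begin{itemize}
\item[(i)] If $3/2<\lambda\le2$ and \eqref{init} holds, then $0<T_*<\infty$. We have $F^L(t)\to f(t)$ for $t<T_*$ and $F^L(t)\to\delta_0$ for $t\ge T_*$.
\item[(ii)] If $\lambda>2$, then $F^L(t)\to\delta_0$ for every $t>0$.
\end{itemize}
\end{thm}

Theorem \ref{thm3}(ii) shows that \eqref{A2} cannot be omitted from Theorem \ref{thm1}, and that the bound $\lambda\le2$ in (b) is sharp.

\section{Proof of the main result}\label{sec:proof}

We first solve \eqref{mf}. We then couple the particle system to $L$ copies of the limit chain and estimate the weight of the sites at which the coupling has failed. Constants $C$ may change from line to line and never depend on $L$. By the drift of a process we mean the density of its compensator. We begin with moment bounds.

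\begin{lem}\label{lem:mom}
Let $p\ge1$ and $V_k=(1+k)^p$. Then $\A_gV\le C_{p,R}V$ for all $g\in\PR$. If $g:[0,T]\to\PR$ is measurable, the chain $Y$ with generator $\A_{g(t)}$ does not explode, and
\[
\E V(Y(t))\le e^{C_{p,R}t}\,\E V(Y(0)),\qquad \P\Big[\sup_{t\le T}V(Y(t))>z\Big]\le \frac{e^{C_{p,R}T}}z\,\E V(Y(0)).
\]
Its marginals are the only probability solution of the linear forward equation with the given initial law.
\end{lem}

\begin{proof}
Put $V_{-1}=0$. There is $a=a(p)$ with $V_{k+1}-V_k\le(1+\frac a{1+k})(V_k-V_{k-1})$, and $0<V_k-V_{k-1}\le p(1+k)^{p-1}$. So the first claim follows from \eqref{A2}. Hence $e^{-C_{p,R}t}V(Y(t))$, stopped on leaving any finite set, is a supermartingale. This gives non-explosion and both bounds. The last claim is the classical minimality argument, valid for any non-explosive chain. By variation of constants and iteration over the number of jumps, each non-negative solution dominates the law of $Y(t)$, and both have total mass one.
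\end{proof}

\subsection{Existence and uniqueness}

By \eqref{A1},
\begin{equation}\label{lip}
\Delta_k(g,\hat g):=|\beta_k(g)-\beta_k(\hat g)|+|\mu_k(g)-\mu_k(\hat g)|\le2C_1w_k\|g-\hat g\|_w .
\end{equation}
Let $Y$ and $\hat Y$ be birth death processes in a common filtration, with the jump intensities of $\A_{g(t)}$ and $\A_{\hat g(t)}$, where $g$ and $\hat g$ are adapted. We call them \emph{linked} if, as long as their paths have agreed since time $0$, joint births occur at the minimum of the two birth rates, and likewise for deaths. Put
\begin{equation}\label{D}
D(t)=\big(w(Y(t))+w(\hat Y(t))\big)\,\mathbf 1\{Y(s)\ne\hat Y(s)\text{ for some }s\le t\}.
\end{equation}
From a common state $k$ the paths separate at rate $\Delta_k(g,\hat g)$, and $D$ then jumps to at most $(1+2^\lambda)w_k$. After separation its drift is $\A_gw(Y)+\A_{\hat g}w(\hat Y)$. So while $g,\hat g\in\PR$, Lemma \ref{lem:mom} gives, with $C$ depending on $R$,
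\begin{equation}\label{drift}
\text{drift of }D\ \le\ C\big(D+w(\hat Y)\,\Delta_{\hat Y}(g,\hat g)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
The paths $g:[0,T]\to\PR$ with continuous coordinates form a complete metric space under $\sup_t\|\cdot\|_w$. Let $\Gamma g(t)$ be the law at time $t$ of the chain with generator $\A_{g(\cdot)}$ and initial law $f(0)$. By Lemma \ref{lem:mom}, the solutions of \eqref{mf} in this space starting from $f(0)$ are the fixed points of $\Gamma$. For two paths $g,\hat g$ take linked chains with the same starting point. Since $\la f(0),w^2\ra<\infty$, the moment $\E w^2(\hat Y(t))$ is bounded on $[0,T]$. So \eqref{lip}, \eqref{drift} and Gronwall's lemma give
\[
\|\Gamma g(t)-\Gamma\hat g(t)\|_w\le\E D(t)\le C\int_0^t\|g(s)-\hat g(s)\|_w\,ds .
\]
This implies uniqueness. If $R\ge2\la f(0),w\ra$ and $e^{C_{\lambda,R}T}\le2$, then $\Gamma$ maps the space into itself and some power of $\Gamma$ is a contraction. Thus a solution exists for a time that depends only on an upper bound for $\la f(0),w\ra$. By Lemma \ref{lem:mom} the moment $\la f(t),w^2\ra$ stays finite, so the construction can be restarted. This yields the maximal solution and the blow-up criterion.
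\end{proof}

\subsection{Coupling with non-linear chains}

Fix $T<T_*$ and write $F=F^L$. Let $X_x(0)$, $x\in\Lambda$, be i.i.d.\ with law $f(0)$ and independent of $\eta(0)$. For the processes $X_x$ constructed below put
\[
G=\frac1L\sum_y\delta_{X_y},\qquad G^x=\frac1{L-1}\sum_{y\ne x}\delta_{X_y},\qquad F^x=\frac1{L-1}\sum_{y\ne x}\delta_{\eta_y}.
\]
Permute the sites of $\eta(0)$ so that, for every $k$, exactly $L\min(F_k(0),G_k(0))$ sites satisfy $\eta_x(0)=X_x(0)=k$. Since \eqref{gen} is permutation invariant, this does not change the law of any symmetric function of the paths $(\eta_x:x\in\Lambda)$.

Now run the particle system. The process $\eta_x$ has the jump intensities of $\A_{F^x(t)}$. Suppose that the paths of $\eta_x$ and $X_x$ have agreed so far and are in state $k$. We let $X_x$ copy a birth of $\eta_x$ with probability $1\wedge(\beta_k(f)/\beta_k(F^x))$, and give it additional births at rate $(\beta_k(f)-\beta_k(F^x))^+$. Deaths are treated in the same way. Once the paths differ, $X_x$ evolves with generator $\A_{f(t)}$ on its own. All extra coins and clocks are independent.

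Then $\eta_x$ and $X_x$ are linked. In the joint filtration $(\mathcal F_t)$ each $X_x$ has the intensities of $\A_{f(t)}$, so it is a copy of $X$ and is Markov with respect to $(\mathcal F_t)$. The $X_x$ are dependent, but at most two of them jump at any one time.

\begin{lem}\label{lem:var}
If $\Phi$ is a measurable function on $D_{[0,T]}(\N_0)$ with $\E\Phi(X)^2<\infty$, then
\[
\Var\Big(\frac1L\sum_x\Phi(X_x)\Big)\le\frac2L\Var\,\Phi(X).
\]
\end{lem}

\begin{proof}
Both sides are continuous in $L^2$ of the law of $X$, so we may assume that $\Phi$ is bounded and depends on finitely many times. Let $M_x(t)=\E[\Phi(X_x)\,|\,\mathcal F_t]$. By the Markov property $M_x(0)$ is a function of $X_x(0)$, so the $M_x(0)$ are independent. Also by the Markov property, between the jumps of $X_x$ the martingale $M_x$ is given by transition probabilities out of a fixed state, and is therefore Lipschitz in $t$. Thus $M_x$ has finite variation and jumps only when $X_x$ does. As at most two of the $M_x$ jump at once, the quadratic variations satisfy
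\[
\Big[\sum_xM_x\Big](T)=\sum_{0<t\le T}\Big(\sum_x\big(M_x(t)-M_x(t-)\big)\Big)^2\le2\sum_x[M_x](T).
\]
Hence $\Var\sum_xM_x(T)\le\sum_x\big(\Var M_x(0)+2\E[M_x](T)\big)\le2L\Var\,\Phi(X)$.
\end{proof}

We will use the path functional
\[
\Psi(X)=\sup_{t\le T}w(X(t))+\int_0^Tw^2(X(t))\,dt .
\]
By Lemma \ref{lem:mom} with $p=2\lambda$, the supremum has tails $O(z^{-2})$ and $\E\Psi(X)<\infty$. Under the condition in (iii), $\la f(t),w^3\ra$ is bounded on $[0,T]$, and Jensen's inequality gives $\E\Psi(X)^{3/2}<\infty$.

\begin{lem}\label{lem:G}
We have $\E\sup_{t\le T}\|G(t)-f(t)\|_w\to0$. Under the condition in (iii),
\[
\E\|G(0)-f(0)\|_w+\E\sup_{t\le T}\|G(t)-f(t)\|_1\le CL^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $n_k=f_{k-1}+f_k+f_{k+1}$, and write
\[
G_k(t)-f_k(t)=G_k(0)-f_k(0)+\int_0^t\la G-f,\A_f\mathbf 1_{\{k\}}\ra\,ds+M(t).
\]
The function $\A_f\mathbf 1_{\{k\}}$ is supported on $\{k-1,k,k+1\}$ and bounded by $Cw_k$. By Lemma \ref{lem:var} the integrand has $L^2$ norm at most $Cw_k(n_k/L)^{1/2}$. The martingale $M$ has jumps of size at most $2/L$, which occur at expected rate at most $CLw_kn_k$. Doob's inequality now gives
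\[
\E\sup_{t\le T}|G_k(t)-f_k(t)|\le CL^{-1/2}w_k\sqrt{b_k},\qquad b_k=f_k(0)+\int_0^Tn_k\,dt .
\]
In addition,
\[
\E\sup_{t\le T}\sum_{k:\,w_k>K}w_k\big(G_k(t)+f_k(t)\big)\le2\,\E\big[\Psi(X)\mathbf 1\{\Psi(X)>K\}\big].
\]
Letting $L\to\infty$ and then $K\to\infty$ proves the first claim. Under the condition in (iii) we have $\sum_k(1+k)^pb_k<\infty$ with $p>2\lambda+1$, so $\sum_kw_k\sqrt{b_k}<\infty$ by the Cauchy--Schwarz inequality. Together with $\E|G_k(0)-f_k(0)|\le(b_k/L)^{1/2}$ this proves the second claim.
\end{proof}

\subsection{Estimate of the coupling error}

Let $D_x$ be the process \eqref{D} for the pair $(\eta_x,X_x)$, and let $\bar D=\frac1L\sum_xD_x$. Then
\begin{equation}\label{FG}
\bar D(0)=\|F(0)-G(0)\|_w,\qquad\|F-G\|_w\le\bar D,\qquad\|F^x-G^x\|_w\le2\bar D .
\end{equation}

\begin{prop}\label{prop:D}
We have $\sup_{t\le T}\bar D(t)\to0$ in probability. Under the condition in (iii), $\E[\bar D(T)\wedge1]\le C(\epsilon_L+L^{-1/2})$.
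\end{prop}

\begin{proof}
\emph{Localization.} Write $\Psi=\Psi(X)$, and let $A=\E\Psi+1$ and $E_L=\{\frac1L\sum_x\Psi(X_x)>A\}$. A union bound and Lemma \ref{lem:var} applied to $\Psi\wedge L$ give
\begin{equation}\label{bad}
\P[E_L]\le L\,\P[\Psi>L]+\frac2L\E\big[(\Psi\wedge L)^2\big]\le3\,\E\big[\Psi\min(1,\Psi/L)\big].
\end{equation}
This tends to zero, and under the condition in (iii) it is at most $3L^{-1/2}\E\Psi^{3/2}$. Define
\[
\sigma=T\wedge\inf\Big\{t:\ \bar D(t)>1\ \text{ or }\ \la G(t),w\ra>A\ \text{ or }\int_0^t\la G,w^2\ra\,ds>A\Big\}.
\]
For $t<\sigma$ the distributions $f$, $F^x$ and $G^x$ lie in $\PR$ with $R=2(A+1)$. By \eqref{lip} and \eqref{FG} we have $\Delta_k(F^x,f)\le4C_1w_k\bar D+\Delta_k(G^x,f)$. Averaging \eqref{drift} over $x$, we get for $t<\sigma$
\begin{equation}\label{drift2}
\text{drift of }\bar D\le C_2\big(1+\la G,w^2\ra\big)\bar D+C_2\,\mathcal E,\qquad\mathcal E=\frac1L\sum_xw(X_x)\,\Delta_{X_x}(G^x,f),
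\end{equation}
with a constant $C_2$ independent of $L$.

\emph{The source term.} Let $K\ge1$ and $t<\sigma$, and consider a site with $X_x=k$. If $w_k>K$ we use $\Delta_k(G^x,f)\le Cw_k$. If $w_k\le K$ we use $G^x-G=(G-\delta_k)/(L-1)$, which gives $\Delta_k(G^x,G)\le Cw_kK/L$. Therefore
\[
\mathcal E\le C\sum_{w_k>K}w_k^2G_k+\frac{CK}L\la G,w^2\ra+\sum_{w_k\le K}w_kG_k\,\Delta_k(G,f).
\]
By Lemma \ref{lem:var}, \eqref{A1} and the bound on $\la f(t),w^2\ra$,
\[
\|\Delta_k(G,f)\|_{L^2}\le Cw_kL^{-1/2},\qquad\|G_k\|_{L^2}\le f_k+(2f_k/L)^{1/2}.
\]
The Cauchy--Schwarz inequality yields
\[
e_L:=\E\int_0^\sigma\mathcal E\,dt\le C\int_0^T\Big(\sum_{w_k>K}w_k^2f_k+\frac KL+\frac1{\sqrt L}+\frac1L\sum_{w_k\le K}w_k^2\sqrt{f_k}\Big)dt .
\]
Letting $L\to\infty$ and then $K\to\infty$ shows that $e_L\to0$. Under the condition in (iii) the first sum is at most $\la f,w^3\ra/K$. Since at most $K$ indices satisfy $w_k\le K$, the last sum is at most $\la f,w^3\ra^{1/2}(\sum_{w_k\le K}w_k)^{1/2}\le CK$. The choice $K=\sqrt L$ then gives $e_L\le CL^{-1/2}$.

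\emph{Conclusion.} Let $I(t)=C_2\int_0^t(1+\la G,w^2\ra)\,ds$, so that $I(\sigma)\le C_2(T+A)$. By \eqref{drift2} the process $e^{-I(t)}\bar D(t)-C_2\int_0^t\mathcal E\,ds$, stopped at $\sigma$, is a local supermartingale. We apply optional stopping and Fatou's lemma on the event $\{\bar D(0)\le1\}$, whose complement has probability at most $\E[\bar D(0)\wedge1]$. With \eqref{FG} we obtain, for every stopping time $\sigma'\le\sigma$,
\[
\E[\bar D(\sigma')\wedge1]\le C\kappa_L,\qquad\kappa_L:=\epsilon_L+\E\|G(0)-f(0)\|_w+e_L .
\]
Outside $E_L$, only the first of the three conditions defining $\sigma$ can occur in $[0,T]$. Choosing $\sigma'=\sigma\wedge\inf\{t:\bar D(t)>z\}$ with $z\in(0,1]$, and then $\sigma'=\sigma$, we get
\[
\P\Big[\sup_{t\le T}\bar D(t)>z\Big]\le\P[E_L]+\frac{C\kappa_L}z,\qquad\E[\bar D(T)\wedge1]\le\P[E_L]+C\kappa_L .
\]
Both claims follow from \eqref{bad}, Lemma \ref{lem:G} and the bounds on $e_L$.
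\end{proof}

\subsection{Proof of Theorem \ref{thm1}(ii), (iii) and Corollary \ref{cor1}}

Part (ii) follows from \eqref{FG}, Proposition \ref{prop:D} and Lemma \ref{lem:G}. The fraction of sites at which the paths of $\eta_x$ and $X_x$ differ on $[0,T]$ is at most $\bar D(T)\wedge1$. Hence $\sup_{t\le T}\|F-G\|_1\le2(\bar D(T)\wedge1)$, and (iii) follows in the same way. For the same reason, and by Lemma \ref{lem:var}, every measurable $\Phi$ with $|\Phi|\le1$ satisfies
\[
\E\Big|\frac1L\sum_x\Phi(\eta_x)-\E\Phi(X)\Big|\le2\,\E[\bar D(T)\wedge1]+\sqrt{2/L}.
\]
The left side is not affected by our permutation of the sites. For a permutation invariant system, comparing sampling with and without replacement shows that $\E\prod_i\Phi_i(\eta_i)$ and $\E\prod_i\big(\frac1L\sum_x\Phi_i(\eta_x)\big)$ differ by at most $m^2/L$. Replacing the $m$ factors one at a time by $\E\Phi_i(X)$ proves the corollary. \qed

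\section{Properties of solutions}\label{sec:prop}

\subsection{Conserved mass and global existence}

Let $f$ be the solution in Theorem \ref{thm1}. If $|h_{k+1}-h_k|\le Cw_k$, then $h(X)$ has integrable variation on compact subintervals of $[0,T_*)$, because $\la f,w^2\ra$ is bounded there. Dynkin's formula therefore gives the absolutely convergent expression
\begin{equation}\label{dyn}
\frac d{dt}\la f,h\ra=\sum_{k,l}c(k,l)f_kf_l\,(h_{k-1}-h_k+h_{l+1}-h_l).
\end{equation}

\begin{prop}\label{prop:global}
In the setting of Theorem \ref{thm1}, $m_1(f(t))$ is constant on $[0,T_*)$. We have $T_*=\infty$ if $\lambda=1$, and also if $\lambda\le2$, $c(k,l)=c(l,k)$ for $k,l\ge1$, and $c(k,l)\le C(1+k)(1+l)(1+k+l)$. Under condition (b), $T_*<\infty$ implies $\int_0^{T_*}m_\lambda(f(t))\,dt=\infty$.
\end{prop}

\begin{proof}
Taking $h_k=k$ in \eqref{dyn} gives conservation of mass, and hence $T_*=\infty$ for $\lambda=1$. For $h_k=k^2$ the bracket equals $2+2(l-k)$. For symmetric rates the contributions of $l-k$ cancel on $k,l\ge1$ and are non-positive for $l=0$. So $\frac d{dt}m_2\le C(1+m_2)$, and $m_\lambda\le m_2$ cannot blow up. Under (b) the constant in \eqref{A2} is linear in $R$, so that $\A_fw\le C\la f,w\ra w$. Then $\la f(t),w\ra\le\la f(0),w\ra\exp(C\int_0^t\la f,w\ra\,ds)$, and the last claim follows from Theorem \ref{thm1}(i).
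\end{proof}

Rates with \eqref{kout} are bounded by a multiple of $(1+k)(1+l)(1+k+l)$, so the symmetric kernels of \cite{K} are covered.

\subsection{Non-uniqueness without a second moment}

For rates with a bilinear bound and additional regularity in $k$ and $l$, a first moment suffices for uniqueness \cite{S}. Without such regularity, the exponent $2\lambda=2$ in \eqref{init} cannot be lowered.

\begin{prop}\label{prop:non}
There are rates $0\le c(k,l)\le kl$ and a distribution $f(0)$ with $m_p(f(0))<\infty$ for all $p<2$, such that \eqref{mf} has two different global solutions starting from $f(0)$.
\end{prop}

\begin{proof}
For $i,j\ge1$ put
\[
c(5i,5j+1)=c(5i,5j-2)=c(5j+2,5i)=c(5j-1,5i)=ij,
\]
and let all other rates vanish. Let $f(0)$ be supported on the points $5j$, $j\ge1$, with weights $a_j$ proportional to $j^{-3}\log(1+j)$. Then $f(t)\equiv f(0)$ is a solution.

The bounded function $\psi(z)=\sum_jja_j(1-e^{-jz})$ satisfies $\psi(z)\ge\frac z2\sum_{j\le1/z}j^2a_j\ge C^{-1}z\log^2(1/z)$ for small $z>0$. So $1/\psi$ is integrable at $0$, and $\Theta'=\psi(\Theta)$ has a global solution with $\Theta(0)=0$ and $\Theta(t)>0$ for $t>0$. Put $f_{5j}=a_je^{-j\Theta}$ and $\pi=\sum_jjf_{5j}$. Put $f_0=f_1=f_2=0$, $f_{5j\pm1}=x_j$ and $f_{5j\pm2}=y_j$, where
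\[
x_j'=\tfrac12j\Theta'f_{5j}-j\pi(x_j-y_j),\qquad y_j'=j\pi(x_j-y_j),\qquad x_j(0)=y_j(0)=0 .
\]
This linear system has a non-negative solution, and $2(x_j+y_j)=a_j-f_{5j}$. So $f(t)$ is a probability distribution with constant first moment, and
\[
\beta_{5j}(f)=\mu_{5j}(f)=j\sum_ii(x_i+y_i)=\tfrac12j\psi(\Theta)=\tfrac12j\Theta' .
\]
The only other non-zero rates are $\beta_{5j+1}=\beta_{5j-2}=\mu_{5j+2}=\mu_{5j-1}=j\pi$. Hence $f$ is a second solution of \eqref{mf}.
\end{proof}

\section{Examples of condensing particle systems}\label{sec:ex}

We now prove Theorems \ref{thm2} and \ref{thm3} for the rates \eqref{ecp}. The chain $Y$ with generator $\B_{\phi(s)}$ has drift $\phi d-(1-\phi)u_Y\le d$, so it does not explode. As in Lemma \ref{lem:mom}, a solution $g(s)$ of \eqref{con} is therefore the law of $Y(s)$. Localization and Fatou's lemma give
\begin{equation}\label{int}
\int_0^s(1-\phi)\la g,u\ra\,dr\le\rho+d\cdot s .
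\end{equation}
All drift bounds below concern non-negative processes and are integrated in the same way. For $\lambda>2$ we use the increasing concave function $h$ with $h_0=0$ and $h_{k+1}-h_k=\sum_{j>k}j^{1-\lambda}$. It satisfies
\begin{equation}\label{h}
h_k\le\zeta k,\qquad h_k=o(k),\qquad\B_1h(k)=-k+d\,(h_{k+1}-h_k).
\end{equation}

\subsection{The constrained equation}

Let $d>0$, and let $(g,\phi)$ and $(\hat g,\hat\phi)$ solve \eqref{con} with the same $\rho$ on a common time interval. Put
\[
P=\sum_{k\ge1}\Big(\sum_{j\ge k}(g_j-\hat g_j)\Big)^+,\qquad Q=\sum_{k\ge1}\Big(\sum_{j\ge k}(\hat g_j-g_j)\Big)^+,\qquad Z=\max(P,Q).
\]
Then $P-Q=m_1(g)-m_1(\hat g)$ and $\|g-\hat g\|_1\le4Z$. Moreover $P$ is the minimum of $\E(Y-\hat Y)^+$ over all couplings of $g$ and $\hat g$, attained by the quantile coupling. We run the two chains in the basic coupling: they jump independently when they differ, and together at the minimum of their rates when they agree.

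\begin{lem}\label{lem:con}
$Z$ is non-increasing. In particular, $g(0)$ determines $(g,\phi)$. If $\phi\le\hat\phi$ a.e.\ on an interval, then $P$ is non-increasing there.
\end{lem}

\begin{proof}
The drift of $(Y-\hat Y)^+$ is zero if $Y<\hat Y$, and it is $(\phi-\hat\phi)^+v_{\hat Y}$ if $Y=\hat Y$. If $Y>\hat Y$ it equals
\[
-(1-\phi)(u_Y-u_{\hat Y})+(\phi-\hat\phi)v_{\hat Y}\le(\phi-\hat\phi)^+v_{\hat Y}.
\]
Starting from the quantile coupling at time $r$, and then exchanging the roles of the two solutions, we get for $r\le s$
\[
P(s)-P(r)\le\int_r^sp,\qquad Q(s)-Q(r)\le\int_r^sq,
\]
where $p=(\phi-\hat\phi)^+\la\hat g,v\ra$ and $q=(\hat\phi-\phi)^+\la g,v\ra$, with $0\cdot\infty=0$. This proves the last claim. Since $(\phi-\hat\phi)^+\le1-\hat\phi$, the function $p$ is locally integrable by \eqref{int}, and so is $q$. Hence each of $P$, $Q$ and $Z$ is the sum of a locally absolutely continuous function and a non-increasing function. They are differentiable a.e., with $P'\le p$, $Q'\le q$ and $Z(s)-Z(r)\le\int_r^sZ'$.

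Consider a time at which these derivatives exist, and at which the bounds on them and the constraints in \eqref{con} hold. If $\phi>\hat\phi$, then $q=0$ and $m_1(\hat g)=\rho\ge m_1(g)$, so that $Z=Q$. If $\phi<\hat\phi$, then $p=0$ and $Z=P$ in the same way. If $\phi=\hat\phi$, then $p=q=0$. In each case $Z=H$ and $H'\le0$ at this time for some $H\in\{P,Q\}$. The non-negative function $Z-H$ has a minimum there, so $Z'=H'\le0$. Thus $Z$ is non-increasing.

It follows that $g(0)$ determines $g$. Finally, $\frac d{ds}\sum_{j>k}g_j=\phi v_kg_k-u_{k+1}g_{k+1}$, and at each time $v_kg_k>0$ for some $k$. So $g$ determines $\phi$ a.e.
\end{proof}

\begin{lem}\label{lem:long}
Let $(g,\phi)$ solve \eqref{con} on $[0,\infty)$. If $\rho<\rho_c$, then $\int_0^\infty(1-\phi)\,ds=\infty$. If $\rho\ge\rho_c$, then for all $s>0$
\[
m_1(g(s))\le\rho_c+\zeta\rho/s\qquad\text{and}\qquad\|g(s)-\bar f\|_1\le8\zeta\rho/s .
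\]
\end{lem}

\begin{proof}
Suppose that $\int_0^\infty(1-\phi)\,ds<\infty$. The averages $\frac1s\int_0^sg$ have first moment at most $\rho$, so as $s\to\infty$ they have a limit point $\bar g$ which is a probability distribution with $m_1(\bar g)\le\rho$. Averaging the equation for $\sum_{j>k}g_j$ gives $v_k\bar g_k=u_{k+1}\bar g_{k+1}$. Hence $\bar g=\bar f$ and $\rho_c\le\rho$, which proves the first claim.

Now let $\rho\ge\rho_c$. Then $\lambda>2$, and $(\hat g,\hat\phi)=(\bar f,1)$ solves \eqref{con}. The drift of $(h(Y)-h(\hat Y))^+$ vanishes if $Y\le\hat Y$. If $Y>\hat Y$, by \eqref{h} and the concavity of $h$ it is
\[
\B_\phi h(Y)-\B_1h(\hat Y)\le\B_1h(Y)-\B_1h(\hat Y)\le-(Y-\hat Y).
\]
So $\int_0^sP\le\E h(Y(0))\le\zeta\rho$. Since $P$ is non-increasing by Lemma \ref{lem:con}, $P(s)\le\zeta\rho/s$. This gives the bound on $m_1$.

If $\phi=1$ a.e.\ on $[s/2,s]$, the same argument on this interval with the roles exchanged gives $Q(s)\le2\zeta\rho/s$. Otherwise there is $r\in[s/2,s]$ with $m_1(g(r))=\rho\ge\rho_c$, and then $Z(s)\le Z(r)=P(r)\le2\zeta\rho/s$. In both cases $Z(s)\le2\zeta\rho/s$.
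\end{proof}

\subsection{The time-changed particle system}

Let $d\ge0$. By conditioning on $\eta(0)$ along subsequences on which \eqref{weak} holds almost surely, we may assume that the initial configurations are deterministic. We realize all systems on one probability space. Let $\tau^L(t)=\int_0^t(d+\la F^L,u\ra)\,dt'$, let $\theta^L$ be its inverse, and put
\[
g^L(s)=F^L(\theta^L(s)),\qquad U^L=\la g^L,u\ra,\qquad\phi^L=\frac{U^L}{d+U^L}.
\]
We have $N/L\le U^L\le N^\lambda/L$. So $d+U^L$ is bounded away from zero for large $L$, and $\tau^L(t)=O(L^{\lambda-1})$ for fixed $t$. Moreover
\begin{equation}\label{theta}
\theta^L(s)=\int_0^s\frac{dr}{d+U^L(r)},\qquad\text{which for $d>0$ equals }\ \frac1d\int_0^s\big(1-\phi^L(r)\big)\,dr .
\end{equation}

\begin{lem}\label{lem:comp}
Almost surely the following holds for all sequences $0\le r_L\le L^\lambda/2$. Every subsequence has a further subsequence along which $g^L(r_L+\cdot)\to g$ locally uniformly in $\|\cdot\|_1$ and $\phi^L(r_L+\cdot)\to\phi$ weakly-$*$ in $L^\infty$. The limit solves \eqref{con}, and along this subsequence $U^L(r_L+s)\to\infty$ whenever $m_1(g(s))<\rho$.
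\end{lem}

\begin{proof}
In the new time, a site with $k$ particles has birth and death rates
\[
\frac{v_k\,(LU^L-u_k)}{(L-1)(d+U^L)}=\phi^Lv_k+O(1/L),\qquad\frac{u_k\,(L(d+U^L)-v_k)}{(L-1)(d+U^L)}=u_k+O(1/L),
\]
where the error bounds depend on $k$ but not on the configuration. So $g^L_k$ has drift $(\B^\dagger_{\phi^L}g^L)_k+O(1/L)$, which is bounded for each $k$. Its martingale part $M_k^L$ has jumps of size at most $2/L$, at a total rate of at most $C_kL$. By Bernstein's inequality for martingales, for each $\varepsilon>0$ there is $\gamma=\gamma(k,\varepsilon)>0$ such that
\[
\P\Big[\sup_{n\le s\le n+1}|M_k^L(s)-M_k^L(n)|>\varepsilon\Big]\le2e^{-\gamma L}\qquad\text{for all }n\in\N_0 .
\]
By the Borel--Cantelli lemma, almost surely and for every $k$, the maximum of these suprema over $n\le L^\lambda$ tends to zero. Fix such a realization.

On compact intervals $g_k^L(r_L+\cdot)$ is then within $o(1)$ of a function whose Lipschitz constant does not depend on $L$. The theorems of Arzel\`a--Ascoli and Banach--Alaoglu and a diagonal argument give convergent subsequences. Since $m_1(g^L)=N/L\to\rho$, the convergence holds in $\|\cdot\|_1$, and $g(s)$ is a probability distribution with $m_1(g(s))\le\rho$. The drift is affine in $\phi^L$ and involves three coordinates of $g^L$, so the limit satisfies $\frac d{ds}g=\B_\phi^\dagger g$. Finally, for every $K$,
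\[
\liminf_LU^L(r_L+s)\ge K^{\lambda-1}\Big(\rho-\sum_{k\le K}kg_k(s)\Big)\ge K^{\lambda-1}\big(\rho-m_1(g(s))\big).
\]
If $m_1(g(s))<\rho$, it follows that $U^L(r_L+s)\to\infty$ and $\phi^L(r_L+s)\to1$. Hence $\phi=1$ a.e.\ on the set of such $s$.
\end{proof}

\subsection{Explosive condensation: proof of Theorem \ref{thm2}}

Lemma \ref{lem:comp} with $r_L=0$ gives a solution of \eqref{con} with $g(0)=f(0)$, and it is unique by Lemma \ref{lem:con}. So the whole sequence converges, and by \eqref{theta} also $\theta^L\to\theta$ locally uniformly.

For (ii), the case $\rho<\rho_c$ is contained in Lemma \ref{lem:long}. If $\rho>\rho_c$, that lemma gives $m_1(g(s))<\rho$ for $s>s_1:=\zeta\rho/(\rho-\rho_c)$. So $\phi=1$ a.e.\ after $s_1$, and $T_c\le s_1/d$.

For (i), if $s$ is the only solution of $\theta(s)=t$, then $\tau^L(t)\to s$ and $F^L(t)=g^L(\tau^L(t))\to g(s)$. If $t>T_c$, then $\tau^L(t)\to\infty$, and $\rho\ge\rho_c$ by (ii). Fix $s>0$ and apply Lemma \ref{lem:comp} with $r_L=\tau^L(t)-s$, which lies in $[0,L^\lambda/2]$ for large $L$. Since Lemma \ref{lem:long} applies to every solution of \eqref{con}, we get $\limsup_L\|F^L(t)-\bar f\|_1\le8\zeta\rho/s$. Now let $s\to\infty$.

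For (iii), put $\tau(t)=\int_0^t(d+\la f,u\ra)\,dt'$ for $t\le T_*$. By \eqref{AB} and conservation of mass, $f\circ\tau^{-1}$ together with the corresponding $\phi$ solves \eqref{con} on $[0,\tau(T_*))$. By Lemma \ref{lem:con} it coincides with $(g,\phi)$ there, and so $\theta(\tau(t))=t$. This gives $T_*\le T_c$ and $g=f\circ\theta$ on that interval. Suppose that $\lambda\le2$ and $T_*<\infty$. Then $\tau(T_*)=\infty$ by Proposition \ref{prop:global}, so that $T_c=T_*<\infty$. This contradicts (ii), because $\rho_c=\infty$. \qed

\subsection{Gelation for the product kernel: proof of Theorem \ref{thm3}}

For $d=0$ empty sites stay empty, so $F_0^L(t)$ is non-decreasing in $t$. The chain $Y$ with generator $\B_1$ and initial law $f(0)$ is a time-changed simple random walk absorbed at $0$. Hence $\P[Y(s)=0]\to1$ as $s\to\infty$.

(i) Convergence for $t<T_*$ is Theorem \ref{thm1}. Blow-up in finite time is known \cite{ES,SG}, and we include a short proof. Choose $\alpha\in(0,1)$ with $\alpha\ge4-2\lambda$. For $k\ge1$ the second difference of $k^\alpha$ is at most $-\alpha(1-\alpha)k^{\alpha-2}$. So \eqref{dyn} and the Cauchy--Schwarz inequality give
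\[
\frac d{dt}m_\alpha(f)\le-\alpha(1-\alpha)\,m_\lambda(f)\,m_{\lambda+\alpha-2}(f)\le-\alpha(1-\alpha)\rho^2,
\]
which forces $T_*<\infty$. By \eqref{AB}, $f(t)$ is the law of $Y(\tau(t))$ with $\tau(t)=\int_0^tm_\lambda(f)\,dt'$, and $\tau(T_*)=\infty$ by Proposition \ref{prop:global}. So $f_0(t')\to1$ as $t'\uparrow T_*$. For $t'<T_*\le t$ we have $F_0^L(t)\ge F_0^L(t')\to f_0(t')$, and the claim follows.

(ii) The case $f(0)=\delta_0$ follows from monotonicity of $F_0^L$, so let $f(0)\ne\delta_0$. Here $\phi^L\equiv1$, and by Lemma \ref{lem:comp} $g^L(s)$ converges to the law $g(s)$ of $Y(s)$. The process $Y$ is a non-negative local martingale, hence a supermartingale. By \eqref{h}, $\int_0^\infty\E_kY(r)\,dr\le h_k$, where $\E_k$ refers to the chain started at $k$. Fix $s>0$. Then $\E_kY(s/2)\le k$ for all $k$, and $\E_kY(s/2)\le2h_k/s<k$ for large $k$. Since $Y(s/2)$ takes every value with positive probability, the Markov property gives
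\[
m_1(g(s))=\E Y(s)<\E Y(s/2)\le\rho .
\]
By Lemma \ref{lem:comp}, $U^L(s)\to\infty$ for every $s>0$. Then $\theta^L(s)\to0$ by \eqref{theta} and bounded convergence. For $t>0$ and every $s$ we obtain $\liminf_LF_0^L(t)\ge\lim_Lg_0^L(s)=\P[Y(s)=0]$, and the right side tends to $1$ as $s\to\infty$. \qed

\section{Discussion}\label{sec:disc}

The mean-field description holds on the whole interval of existence of the solution for all rates with \eqref{A1} and \eqref{A2}, and for explosive condensation processes the limit remains deterministic afterwards. We end with the limitations of these results.

\begin{itemize}
\item For $d>0$, $\lambda>2$ and $\rho>\rho_c$, initial conditions with \eqref{init} give $0<T_*\le T_c<\infty$. We do not determine when $T_*=T_c$, nor the limit at the countably many times excluded in Theorem \ref{thm2}(i). After $T_c$ the excess mass $\rho-\rho_c$ lies on sites with diverging occupation numbers, but we do not show that it lies on a single site.

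\item The results beyond blow-up use the product form \eqref{ecp}. For general rates the behaviour after $T_*$ remains open.

\item Proposition \ref{prop:non} shows that the moment exponent in \eqref{init} is optimal for $\lambda=1$ in our class of rates. The example has vanishing rates, which are excluded in \cite{GJ}. We do not claim optimality for strictly positive rates, for $\lambda>1$, or for the exponent $3\lambda$ in Theorem \ref{thm1}(iii).

\item We have treated only the complete graph. The positivity of $T_*$ therefore does not conflict with the instantaneous condensation reported in \cite{WE} for a one-dimensional lattice.
\end{itemize}

\end{document}
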